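# Short proofs of the quasi-continuity and representation theorems for G-Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paczka proved that the space $L^p_G$ of a $G$-Lévy process is the closure of the bounded continuous functions on Skorokhod space, and is therefore described by quasi-continuity. His proof rests on a second result, the representation of the sublinear expectation as a supremum over laws of controlled Itô–Lévy integrals. We give short proofs of both from textbook facts. Neither finite activity nor an extra moment condition on the small jumps is needed.

## 1. Introduction

### Previous results

Hu and Peng [HP] introduced $G$-Lévy processes. Paczka [P1] proved two key results about them, extending the work of Denis, Hu and Peng [DHP] on continuous paths.

**(I)** $C_{b,Lip}(\Omega_T)$ is dense in $C_b(\Omega_T)$, and their common closure is $L^p_G(\Omega_T)$. Hence $L^p_G$ is described by quasi-continuity. This is the "main theorem" of [P1] (Theorem 21 and Proposition 23), proved there for finite activity.

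**(II)** The sublinear expectation is a supremum over laws of controlled Itô–Lévy integrals [P1, Theorems 11–13 and Corollary 14]. This is proved when the Lévy measures satisfy
$$\sup_\nu\int_{|z|<1}|z|^q\,\nu(dz)<\infty\quad\text{for some }q\in(0,1).\tag{Q}$$

Ren [R] had earlier obtained an abstract representation and one inclusion in (I). In [P2], Paczka extended (I) to all processes satisfying (Q), by the method of [P1]. That method estimates the Skorokhod distance between a path and its discretisation. It needs explicit time changes, two càdlàg moduli, capacity bounds for paths with nearby jumps, and a convergence lemma for semicontinuous functions. It then applies the Stone–Weierstrass theorem and results of [R, DHP]. I know of no other proof of (I).

The proof of (II) in [P1] derives dynamic programming from essential suprema and Yan's commutation theorem. It then verifies the viscosity property and invokes uniqueness of viscosity solutions. There are several later approaches to related statements.

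- Neufeld and Nutz [NN] treat a weak formulation with more general jumps, using analytic sets and a viscosity comparison theorem. See also [CK].
- Denk, Kupper and Nendel [DKN] construct the Nisio semigroup and show that it gives a viscosity solution.
- The papers [BDKN, BKN] show without viscosity solutions that convex monotone semigroups are determined by their generators, through a theory of $\Gamma$-generators.

### What is new

The contribution is the two proofs.

For (I), we never estimate a Skorokhod distance. On a compact set, the Skorokhod topology coincides with convergence in measure. For the latter, the discretisation error is controlled by Fubini's theorem.

For (II), we squeeze the control problem between the iterates of two deterministic one-step operators. Mollification in space shows that these iterates have the same limit, and that this limit is the given semigroup. No PDE theory, regularity in time or measurable selection theorem is used. Dynamic programming, the viscosity property and the existence of the sublinear expectation come out as consequences.

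Both results are obtained without finite activity and without (Q). For example, the family of Lévy measures $\{n\delta_{1/n}:n\ge1\}$ is allowed.

We use only standard stochastic calculus, Aldous's tightness criterion, the Arzelà–Ascoli theorem and the uniform boundedness principle. No result on sublinear expectations is quoted in the proofs.

Several ingredients are borrowed and are reproved here. Convergence in measure on path space comes from Meyer and Zheng [MZ]. The time averaging in Section 3 is Ren's idea, and the second half of Lemma 4 follows [DHP]. The operator $J_h$ is Nisio's [N]. Mollifying both a scheme and its limit is a device of Krylov and of Barles and Jakobsen; see [K, BJ, BJKL].

## 2. Setting and statements

### G-Lévy processes

Let $\Omega$ be the space of càdlàg paths $[0,\infty)\to\mathbb R^d$ starting at $0$, with canonical process $X$. For $0<T<\infty$, let $\Omega_T$ be the set of paths stopped at $T$, with the Skorokhod topology of $D[0,T]$. Put $\Omega_\infty=\Omega$, with the Skorokhod topology of $D[0,\infty)$.

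We write $C_{b,Lip}$ for bounded Lipschitz functions. On $\Omega_T$ this refers to any metric inducing the topology. The space $Lip(\Omega_T)$ consists of the cylinder functions $\phi(X_{t_1},\dots,X_{t_k})$ with $\phi\in C_{b,Lip}$ and all $t_i<T$.

Let $\mathcal U$ be a nonempty set of triples $a=(\nu,b,Q)$, where $\nu$ is a measure on $\mathbb R^d\setminus\{0\}$, $b\in\mathbb R^d$ and $Q\in\mathbb R^{d\times d}$. We assume only the standing condition of [HP, P1]:
$$K:=\sup_{a\in\mathcal U}\Big(\int|z|\,\nu(dz)+|b|+\operatorname{tr}QQ^T\Big)<\infty .\tag{1}$$
For $f\in C_b^3(\mathbb R^d)$ put
$$L_af(x)=\int\big(f(x+z)-f(x)\big)\nu(dz)+b\cdot Df(x)+\tfrac12\operatorname{tr}\big(QQ^TD^2f(x)\big),\qquad G[f]=\sup_{a\in\mathcal U}L_af(0).$$

A *sublinear expectation* is a monotone, subadditive, positively homogeneous functional that preserves constants. The hypothesis in [P1] is that $X$ is a $G$-Lévy process with Lévy–Khintchine set $\mathcal U$ under a sublinear expectation $\hat{\mathbb E}$ on $Lip(\Omega)$. We use only two parts of this hypothesis.

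**(L1)** *Stationary independent increments.* If $Z=(X_{s_1},\dots,X_{s_k})$ with all $s_i\le s$, and $\psi\in C_{b,Lip}$, then
$$\hat{\mathbb E}[\psi(Z,X_{s+t}-X_s)]=\hat{\mathbb E}[\Psi(Z)],\qquad\text{where }\Psi(y)=\hat{\mathbb E}[\psi(y,X_t)].$$

**(L2)** *Generator.* For each $f\in C_b^3$, $\ h^{-1}\big(\hat{\mathbb E}[f(X_h)]-f(0)\big)\to G[f]$ as $h\downarrow0$.

The space $L^p_G(\Omega_T)$ is the completion of $Lip(\Omega_T)$ under $\hat{\mathbb E}[|\cdot|^p]^{1/p}$.

### Controls

As in [P1], fix a $\sigma$-finite measure $\mu$ on $\mathbb R^d$ and, for each $\nu$ occurring in $\mathcal U$, a Borel map $g_\nu:\mathbb R^d\to\mathbb R^d$ with $\mu\circ g_\nu^{-1}=\nu$ on $\mathbb R^d\setminus\{0\}$. Such maps exist whenever $\mu$ is infinite and atomless, so this does not restrict $\mathcal U$.

Fix a probability space with a filtration $(\mathcal F_t)$ satisfying the usual conditions. It carries a Brownian motion $W$ and an independent Poisson random measure $N$ of intensity $dt\,\mu(dz)$. Both are adapted, and their increments after time $s$ are jointly independent of $\mathcal F_s$. In [P1] the filtration is the augmented natural one.

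A *control* $\theta=(g,b,Q)$ consists of a predictable field $g_r(z)$ and measurable adapted processes $b_r,Q_r$. We require that, $dr\otimes P$-almost everywhere, $g_r=g_{\nu_r}$ for some triple $a_r=(\nu_r,b_r,Q_r)\in\mathcal U$. Each $a\in\mathcal U$ is a constant control. Put
$$B^\theta_t=\int_0^tb_r\,dr+\int_0^tQ_r\,dW_r+\int_{(0,t]}\int g_r(z)\,N(dr,dz),\qquad B^\theta_{s,t}=B^\theta_t-B^\theta_s .$$
Integrability on bounded intervals is automatic by (1).

Over a time interval of length $h$, the drift and jump parts together have expected variation at most $Kh$. Applying Doob's $L^2$ inequality to the Brownian part, we get for every bounded stopping time $\tau$
$$E\Big[\sup_{r\le h}|B^\theta_{\tau,\tau+r}|\ \Big|\ \mathcal F_\tau\Big]\le m(h):=Kh+2\sqrt{Kh}.\tag{2}$$

For Borel functions $Y$ and Borel sets $O$ in $\Omega_T$, define
$$\mathcal E[Y]=\sup_\theta E\big[Y(B^\theta_{\cdot\wedge T})\big],\qquad c(O)=\mathcal E[1_O],\qquad \|Y\|_p=\mathcal E[|Y|^p]^{1/p}.$$
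Let $\mathbb L^p$ be the space of Borel functions of finite norm, identified when they agree outside a set of capacity $c$ zero. It is complete, by the usual Riesz–Fischer argument. A function is *quasi-continuous* if, for every $\varepsilon>0$, its restriction to the complement of some open set of capacity less than $\varepsilon$ is continuous.

### Results

**Theorem 1.** *Let $1\le p<\infty$ and $0<T\le\infty$. The spaces $Lip(\Omega_T)$, $C_{b,Lip}(\Omega_T)$ and $C_b(\Omega_T)$ have the same closure in $\mathbb L^p$, namely*
$$\mathcal Q_p=\Big\{Y\in\mathbb L^p:\ Y\text{ has a quasi-continuous version and }\lim_{n\to\infty}\mathcal E\big[|Y|^p1_{\{|Y|>n\}}\big]=0\Big\}.$$

**Theorem 2.** *$\mathcal E$ is the unique sublinear expectation on $Lip(\Omega)$ that satisfies (L1) and (L2).*

Thus $\hat{\mathbb E}=\mathcal E$ on cylinder functions. This class is stable under $\xi\mapsto|\xi|^p$, so $L^p_G(\Omega_T)$ is the closure of $Lip(\Omega_T)$ in $\mathbb L^p$. Theorem 1 is therefore statement (I). Both $\hat{\mathbb E}$ and $\mathcal E$ are $1$-Lipschitz for $\|\cdot\|_1$, so we also obtain (II):
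$$\hat{\mathbb E}[\xi]=\sup_\theta E[\xi(B^\theta)]\qquad\text{for all }\xi\in L^1_G(\Omega).$$

The two intermediate theorems of [P1, Section 3] become a corollary.

**Corollary 3.** *Let $T<\infty$, $\varphi\in C_{b,Lip}(\mathbb R^d)$ and $u(t,x)=\sup_\theta E[\varphi(x+B^\theta_{t,T})]$. Then*
$$u(t,x)=\sup_\theta E\big[u(t+h,x+B^\theta_{t,t+h})\big]\qquad(0\le t<t+h\le T),$$
*and $u$ is a viscosity solution of $\partial_tu+\sup_aL_au=0$, $u(T,\cdot)=\varphi$.*

The proofs of the two theorems are independent of each other.

## 3. Proof of Theorem 1

We use Aldous's criterion [A]; see [KL, Chapter 4, §1] for $D[0,T]$ and [JS, Theorem VI.4.5] for $D[0,\infty)$. It says that a family of adapted càdlàg processes $Z$ has tight laws if, on each bounded time interval and uniformly over the family,

- $\sup_t|Z_t|$ is bounded in probability, and
- $Z_\sigma-Z_\tau\to0$ in probability as $h\downarrow0$, uniformly over stopping times $\tau\le\sigma\le\tau+h$.

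For the family $(B^\theta)$, both conditions follow from (2). Hence $\Omega_T$ contains compact sets whose complements have arbitrarily small capacity.

**Lemma 4.** *Let $\rho$ be a metric on $\Omega_T$ such that Skorokhod convergence implies $\rho$-convergence. Let $\Lambda_\rho\subset C_b(\Omega_T)$ be the set of bounded $\rho$-Lipschitz functions. Then $\overline{\Lambda_\rho}=\overline{C_b(\Omega_T)}=\mathcal Q_p$.*

*Proof.* We first show $\mathcal Q_p\subset\overline{\Lambda_\rho}$. By truncation, it suffices to approximate a quasi-continuous $Y$ with $|Y|\le M$. Let $0<\varepsilon<1$. Tightness and quasi-continuity give a compact set $H$ with $c(H^c)<\varepsilon$ such that $Y|_H$ is continuous.

The identity $H\to(H,\rho)$ is a continuous bijection from a compact space to a metric space, hence a homeomorphism. So $Y|_H$ is uniformly $\rho$-continuous. As it is bounded, there is $\ell$ with
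$$|Y(\omega)-Y(\omega')|\le\varepsilon+\ell\rho(\omega,\omega')\qquad(\omega,\omega'\in H).$$
The function
$$F(\omega)=M\wedge\inf_{\omega'\in H}\big(Y(\omega')+\ell\rho(\omega,\omega')\big)$$
lies in $\Lambda_\rho$. It satisfies $|F|\le M$ everywhere and $Y-\varepsilon\le F\le Y$ on $H$. Thus $\|Y-F\|_p\le\varepsilon+2M\varepsilon^{1/p}$.

It remains to show $\overline{C_b(\Omega_T)}\subset\mathcal Q_p$. Let $Y_k\in C_b(\Omega_T)$ satisfy $\|Y-Y_k\|_p\le4^{-k}$. Then $Y_k\to Y$ outside a set of capacity zero. By Markov's inequality, the open set
$$O_j=\bigcup_{k\ge j}\{|Y_{k+1}-Y_k|>2^{-k}\}$$
has capacity at most $2^{2-j}$, and $(Y_k)$ converges uniformly outside it. So $\lim_kY_k$, defined as $0$ where there is no finite limit, is a quasi-continuous version of $Y$. Finally, $|Y|1_{\{|Y|>n\}}\le2|Y-Y_k|$ once $n\ge2\|Y_k\|_\infty$, which gives the tail condition. ∎

Taking for $\rho$ a Skorokhod metric gives $\overline{C_{b,Lip}(\Omega_T)}=\overline{C_b(\Omega_T)}=\mathcal Q_p$. For the cylinder functions we take instead
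$$\rho(\omega,\omega')=\int_0^\infty e^{-t}\big(|\omega_t-\omega'_t|\wedge1\big)\,dt .$$
This is a metric because paths are right-continuous. Lemma 4 applies to it, because Skorokhod convergence implies convergence at all but countably many times. Both approximations below are uniformly bounded, so it suffices to prove convergence in $\|\cdot\|_1$.

**Sampling shows $\Lambda_\rho\subset\overline{Lip(\Omega_T)}$.** Let $F\in\Lambda_\rho$ have Lipschitz constant $\ell$. Let $\kappa_n(t)$ be the largest point not exceeding $t$ in the finite grid $\{0,\frac1n,\frac2n,\dots,n\}\cap[0,T)$. Then $\kappa_n(t)\to t\wedge T$. The step path $\omega\circ\kappa_n$ depends only on the values of $\omega$ on the grid, and this dependence is Lipschitz for $\rho$. Hence $F(X\circ\kappa_n)\in Lip(\Omega_T)$. By Fubini's theorem, (2) and dominated convergence,
$$\|F-F(X\circ\kappa_n)\|_1\le\ell\int_0^\infty e^{-t}\,m\big((t\wedge T)-\kappa_n(t)\big)\,dt\longrightarrow0 .$$

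**Averaging shows $Lip(\Omega_T)\subset\overline{C_b(\Omega_T)}$.** Given $\xi=\phi(X_{t_1},\dots,X_{t_k})$, put
$$\xi_h=\frac1h\int_0^h\phi(X_{t_1+r},\dots,X_{t_k+r})\,dr .$$
By dominated convergence, $\xi_h\in C_b(\Omega_T)$. By (2), $\|\xi-\xi_h\|_1\le k\operatorname{Lip}(\phi)\,m(h)\to0$.

Together with Lemma 4, these inclusions give $\mathcal Q_p=\overline{\Lambda_\rho}\subset\overline{Lip(\Omega_T)}\subset\overline{C_b(\Omega_T)}=\mathcal Q_p$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. The generator determines the iterates

A sublinear expectation $A[\cdot]$ on $C_{b,Lip}(\mathbb R^d)$ defines an operator by $Af(x)=A[f(x+\cdot)]$. This operator is monotone and sublinear, and it commutes with translations and with adding constants. Consequently it is a contraction in the supremum norm, and it increases neither bounds nor Lipschitz constants.

For a compactly supported probability measure $\eta$ we have
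$$A(f*\eta)\le(Af)*\eta .\tag{3}$$
For finitely supported $\eta$, this is sublinearity and translation invariance. In general, move the mass of $\eta$ by at most $\delta$ onto a finite set. This changes each side by at most $\delta\operatorname{Lip}(f)$.

Call a family $(A_h)_{h>0}$ of sublinear expectations *consistent* if
$$G_h[f]:=\frac{A_h[f]-f(0)}h\longrightarrow G[f]\qquad(h\downarrow0)$$
for every $f\in C^3_b$.

**Lemma 5.** *For a consistent family, this convergence is uniform on bounded subsets of $C_b^4$.*

*Proof.* The seminorms $f\mapsto G_h[f]\vee G_h[-f]$ on the Banach space $C_b^3$ are bounded by $2\|f\|_\infty/h$ and converge as $h\downarrow0$. So they are continuous and pointwise bounded. The uniform boundedness principle gives
$$|G_h[f]-G_h[f']|\le C\|f-f'\|_{C^3}$$
with $C$ independent of $h$. Hence $G_h\to G$ uniformly on relatively compact subsets of $C_b^3$.

By homogeneity it suffices to treat the unit ball $\mathcal B$ of $C_b^4$. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le R\}$. By Arzelà–Ascoli, $\{\chi f:f\in\mathcal B\}$ is relatively compact in $C_b^3$. For $f\in\mathcal B$ we have $|f-\chi f|\le1-\chi$, so
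$$|G_h[f]-G_h[\chi f]|\le G_h[1-\chi].$$
In the limit the same inequality holds for $G$. Therefore
$$\limsup_{h\downarrow0}\,\sup_{f\in\mathcal B}|G_h[f]-G[f]|\le2G[1-\chi]\le 2K/R .$$
Let $R\to\infty$. ∎

**Lemma 6.** *If $(A_h)$ and $(\tilde A_h)$ are consistent, then $\|A_{t/n}^n\varphi-\tilde A_{t/n}^n\varphi\|_\infty\to0$ for all $t>0$ and $\varphi\in C_{b,Lip}(\mathbb R^d)$.*

*Proof.* Fix a smooth probability density $\eta$ supported in $\{|x|\le\varepsilon\}$. Put $h=t/n$ and $w_k=(\tilde A_h^k\varphi)*\eta$. The functions $w_k$ and all their translates are bounded in $C_b^4$, uniformly in $k$ and $n$. By Lemma 5 and (3), there are numbers $\delta_n\to0$ such that for all $k$
$$A_hw_k\le\tilde A_hw_k+h\delta_n\le w_{k+1}+h\delta_n .$$
Iterating gives $A_h^nw_0\le w_n+t\delta_n$. Since $\|w_k-\tilde A_h^k\varphi\|_\infty\le\varepsilon\operatorname{Lip}(\varphi)$, it follows that
$$A_h^n\varphi\le\tilde A_h^n\varphi+2\varepsilon\operatorname{Lip}(\varphi)+t\delta_n .$$
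Let $n\to\infty$ and then $\varepsilon\to0$. Exchanging the two families gives the other inequality. ∎

### 4.2. Squeezing the control problem

Define three sublinear expectations on $C_{b,Lip}(\mathbb R^d)$:
$$J_h[f]=\sup_{a\in\mathcal U}E[f(B^a_h)],\qquad S_h[f]=\sup_\theta E[f(B^\theta_h)]=\mathcal E[f(X_h)],$$
$$V_h[f]=\min\big\{\gamma\in\mathbb R:\ E[f(B^\theta_{s,s+h})\mid\mathcal F_s]\le\gamma\ \text{ a.s., for all }s\text{ and }\theta\big\}.$$
Clearly $J_h\le S_h\le V_h$.

**Lemma 7.** *The families $(J_h)$, $(S_h)$ and $(V_h)$ are consistent.*

*Proof.* Fix $f\in C_b^3$. By (1), the functions $L_af$, $a\in\mathcal U$, have a common Lipschitz constant $C$. Itô's formula gives
$$E[f(B^\theta_{s,s+h})\mid\mathcal F_s]=f(0)+E\Big[\int_s^{s+h}L_{a_r}f(B^\theta_{s,r})\,dr\ \Big|\ \mathcal F_s\Big].$$
Here the Brownian and compensated jump integrals are true martingales, since their integrands are bounded by a constant and by a multiple of $|g_r(z)|$, respectively.

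By (2), replacing $B^\theta_{s,r}$ by $0$ changes the right side by at most $Chm(h)$. We always have $L_{a_r}f(0)\le G[f]$, and constant controls come arbitrarily close to equality. Hence
$$f(0)+hG[f]-Chm(h)\le J_h[f]\le V_h[f]\le f(0)+hG[f]+Chm(h).\qquad∎$$

For $\psi\in C_{b,Lip}(\mathbb R^k\times\mathbb R^d)$, let the operators act on the second variable. Being contractions, they preserve this class.

We will use one feature of the controls. The increment $B^\theta_{s,t}$ depends only on the restriction of $\theta$ to $(s,t]$, and any two controls can be pasted at a deterministic time. So a supremum over controls can be taken separately before and after any such time.

**Proposition 8.** *Let $t>0$.*

*(a) For every consistent family and every $\varphi\in C_{b,Lip}(\mathbb R^d)$, $\ A_{t/n}^n\varphi\to S_t\varphi$ uniformly.*

*(b) If $\zeta$ is an $\mathcal F_s$-measurable random vector in $\mathbb R^k$ and $\psi\in C_{b,Lip}(\mathbb R^k\times\mathbb R^d)$, then*
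$$\sup_\theta E[\psi(\zeta,B^\theta_{s,s+t})]=E[S_t\psi(\zeta,0)].$$

*Proof.* We claim that for all $h>0$, $n\ge1$ and all $s,k,\zeta,\psi$ as in (b),
$$E[J_h^n\psi(\zeta,0)]\le\sup_\theta E[\psi(\zeta,B^\theta_{s,s+nh})]\le E[V_h^n\psi(\zeta,0)].\tag{4}$$

Let $n=1$. Moving $\zeta$ by at most $\delta$ changes each term by at most $\delta\operatorname{Lip}(\psi)$. So we may assume that $\zeta$ takes countably many values $y_j$. The upper bound follows by conditioning on $\mathcal F_s$ on each event $\{\zeta=y_j\}$.

For the lower bound, choose $a^j\in\mathcal U$ attaining $J_h[\psi(y_j,\cdot)]$ up to $\varepsilon$. Take a control that equals $a^j$ after time $s$ on $\{\zeta=y_j\}$. The increment $B^{a^j}_{s,s+h}$ is independent of $\mathcal F_s$ and has the law of $B_h^{a^j}$. So this control yields at least $E[J_h\psi(\zeta,0)]-\varepsilon$.

To pass from $n$ to $n+1$, put $r=s+nh$. By pasting,
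$$\sup_\theta E[\psi(\zeta,B^\theta_{s,r+h})]=\sup_\theta\,\sup_{\theta'}E[\psi(\zeta,B^\theta_{s,r}+B^{\theta'}_{r,r+h})].$$
Apply the case $n=1$ at time $r$ to the vector $(\zeta,B^\theta_{s,r})$ and the function $((y,x),z)\mapsto\psi(y,x+z)$. The inner supremum then lies between $E[J_h\psi(\zeta,B^\theta_{s,r})]$ and $E[V_h\psi(\zeta,B^\theta_{s,r})]$. The induction hypothesis for $J_h\psi$ and $V_h\psi$ now gives (4).

Taking $s=0$, $\zeta=x$ and $\psi(x,z)=\varphi(x+z)$ in (4) gives
$$J_{t/n}^n\varphi\le S_t\varphi\le V_{t/n}^n\varphi .$$
So (a) follows from Lemmas 6 and 7. For (b), take $h=t/n$ in (4) and let $n\to\infty$, using (a) and dominated convergence. ∎

### 4.3. Conclusion

**Proof of Theorem 2.** The functional $\mathcal E$ is a sublinear expectation, and it satisfies (L2) by Lemma 7. With $Z$ and $\psi$ as in (L1), pasting at time $s$ and Proposition 8(b) give
$$\mathcal E[\psi(Z,X_{s+t}-X_s)]=\sup_\theta\sup_{\theta'}E\big[\psi(Z(B^\theta),B^{\theta'}_{s,s+t})\big]=\mathcal E[S_t\psi(Z,0)].$$
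This is (L1) for $\mathcal E$.

Now let $\hat{\mathbb E}$ satisfy (L1) and (L2), and put $A_h[f]=\hat{\mathbb E}[f(X_h)]$. By (L2) this family is consistent, and by (L1) we have $A_{s+t}=A_sA_t$. Proposition 8(a) gives
$$A_t\varphi=A_{t/n}^n\varphi\longrightarrow S_t\varphi .$$
So $\hat{\mathbb E}$ and $\mathcal E$ agree on cylinder functions of one time. Property (L1) therefore reduces a cylinder function of $k+1$ times to the same cylinder function of $k$ times for both expectations. By induction, they agree on $Lip(\Omega)$. ∎

**Proof of Corollary 3.** Proposition 8(b) gives $u(t,\cdot)=S_{T-t}\varphi$, where $S_0$ is the identity. Since $(S_t)$ is a semigroup by (L1),
$$u(t,\cdot)=S_h\,u(t+h,\cdot).$$
By Proposition 8(b) again, this is the stated identity. The function $u$ is bounded and Lipschitz in $x$, and by (2) it satisfies $|u(t,x)-u(t+h,x)|\le\operatorname{Lip}(\varphi)\,m(h)$. So $u$ is continuous.

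As in [HP, P1], test functions belong to $C_b^{2,3}$. Let $w\ge u$ be one, with $w(t,x)=u(t,x)$ and $t<T$. Then
$$0\le S_h[w(t+h,x+\cdot)]-w(t,x)=h\,\partial_tw(t,x)+S_h[w(t,x+\cdot)]-w(t,x)+o(h).$$
The equality uses (2) and the fact that $\partial_tw$ is bounded and continuous. Divide by $h$ and apply Lemma 7 to get $\partial_tw+\sup_aL_aw\ge0$ at $(t,x)$. If instead $w\le u$, the inequality is reversed. ∎

## References

[A] D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978), 335–340.

[BJ] G. Barles and E. R. Jakobsen, On the convergence rate of approximation schemes for Hamilton–Jacobi–Bellman equations, *M2AN* 36 (2002), 33–54.

[BDKN] J. Blessing, R. Denk, M. Kupper and M. Nendel, Convex monotone semigroups and their generators with respect to Γ-convergence, arXiv:2202.08653.

[BJKL] J. Blessing, L. Jiang, M. Kupper and G. Liang, Convergence rates for Chernoff-type approximations of convex monotone semigroups, arXiv:2310.09830.

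[BKN] J. Blessing, M. Kupper and M. Nendel, Convergence of infinitesimal generators and stability of convex monotone semigroups, arXiv:2305.18981.

[CK] D. Criens and M. Kupper, Representation theorems for convex expectations and semigroups on path space, arXiv:2503.10572.

[DHP] L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to G-Brownian motion paths, *Potential Anal.* 34 (2011), 139–161.

[DKN] R. Denk, M. Kupper and M. Nendel, A semigroup approach to nonlinear Lévy processes, arXiv:1710.08130.

[HP] M. Hu and S. Peng, G-Lévy processes under sublinear expectations, arXiv:0911.3533.

[JS] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[KL] C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.

[K] N. V. Krylov, On Shige Peng's central limit theorem, *Stochastic Process. Appl.* 130 (2020), 1426–1434.

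[MZ] P.-A. Meyer and W. A. Zheng, Tightness criteria for laws of semimartingales, *Ann. Inst. H. Poincaré Probab. Statist.* 20 (1984), 353–372.

[NN] A. Neufeld and M. Nutz, Nonlinear Lévy processes and their characteristics, *Trans. Amer. Math. Soc.* 369 (2017), 69–95.

[N] M. Nisio, On a non-linear semi-group attached to stochastic optimal control, *Publ. RIMS* 12 (1976), 513–537.

[P1] K. Paczka, Itô calculus and jump diffusions for G-Lévy processes, arXiv:1211.2973.

[P2] K. Paczka, On the properties of Poisson random measures associated with a G-Lévy process, arXiv:1411.4660.

[R] L. Ren, On representation theorem of sublinear expectation related to G-Lévy process and paths of G-Lévy process, arXiv:1110.5448.
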